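# A SHORT PROOF OF THE AVERAGING PRINCIPLE FOR THE STOCHASTIC REPLICATOR DYNAMICS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the averaging principle of Hofbauer and Imhof for the replicator dynamics with aggregate shocks. Its main assertion is that, under positive recurrence, the time averages converge almost surely to the unique interior Nash equilibrium of a modified game. The original proof takes the convergence from the ergodic theorem for positive recurrent diffusions. We show that, once uniqueness is settled, a single union bound does this work, so that no ergodic theorem is needed. A central limit theorem with explicit covariance is obtained as a by-product.

**1. Introduction.** This note is concerned with time averages in the model of Fudenberg and Harris (1992), a noisy version of the replicator equation of Taylor and Jonker (1978). Let $A=(a_{ij})$ be the payoff matrix of a symmetric game with $n\ge2$ pure strategies, and let $\Delta$ be the simplex of probability vectors in $\mathbb R^n$. The size $Z_i(t)>0$ of the group that plays strategy $i$ obeys

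$$
dZ_i(t)=Z_i(t)\,[\{AX(t)\}_i\,dt+\sigma_i\,dW_i(t)],\qquad X=\frac{Z}{Z_1+\cdots+Z_n}, \tag{1.1}
$$

where $W$ is a standard Brownian motion in $\mathbb R^n$ and $\sigma_1,\dots,\sigma_n>0$. The vector of shares $X(t)$ is a time-homogeneous Markov process with continuous paths in $\operatorname{int}\Delta$. Our subject is the behavior of

$$
\bar X(t)=\frac1t\int_0^tX(s)\,ds
$$

for large $t$.

Conditions under which this process has an invariant distribution in $\operatorname{int}\Delta$ were found by Imhof (2005) and by Benaïm, Hofbauer and Sandholm (2008). Hofbauer and Imhof (2009) showed that the time averages are governed by the matrix

$$
\tilde A=(\tilde a_{ij}),\qquad \tilde a_{ij}=a_{ij}-\tfrac12\sigma_i^2 .
$$

Their averaging principle (Theorem 3.1 of that paper) states that in the positive recurrent case $\bar X(t)$ converges almost surely to the only interior Nash equilibrium of $\tilde A$. It also describes accumulation points in the null recurrent case. Hening and Nguyen (2018) and Ramirez Osorio (2026) have related results for population models, and Bravo and Mertikopoulos (2017) for learning dynamics.

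Hofbauer and Imhof first quote the ergodic theorem for diffusions to obtain a limit, then show that the limit is an equilibrium, and finally prove uniqueness. Our purpose is to show that the ergodic theorem can be dispensed with if uniqueness is proved first. It then suffices to know that the logarithms of the shares grow sublinearly, and this follows by looking at the first time they cross a straight line. From stochastic analysis we use only Itô's formula, the Markov property, the fact that $W(t)/t\to0$, and Girsanov's theorem for a bounded drift.

Section 2 records the identity on which everything rests. Section 3 contains the theorem, its complete proof and the central limit theorem. In Section 4 we compare the argument with earlier ones and give the sources of its ingredients.

**2. Time averages.** Let $D$ be the $(n-1)\times n$ matrix with rows $(\mathbf e_i-\mathbf e_n)^T$, $i<n$, where $\mathbf e_1,\dots,\mathbf e_n$ are the unit vectors. Put

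$$
B=D\tilde A,\qquad S=D\operatorname{diag}(\sigma_1,\dots,\sigma_n),\qquad Y_i(t)=\log\frac{X_i(t)}{X_n(t)},\quad i<n .
$$

The matrix $S$ has rank $n-1$, and the passage from $X$ to $Y$ is a homeomorphism of $\operatorname{int}\Delta$ onto $\mathbb R^{n-1}$. Define

$$
\mathcal N=\{\mathbf y\in\Delta:\{\tilde A\mathbf y\}_1=\cdots=\{\tilde A\mathbf y\}_n\}=\Delta\cap\ker B .
$$

A point $\mathbf y\in\Delta$ is a Nash equilibrium of $\tilde A$ if $y_i>0$ implies $\{\tilde A\mathbf y\}_i=\max_j\{\tilde A\mathbf y\}_j$. Thus the interior equilibria are exactly the points of $\mathcal N\cap\operatorname{int}\Delta$.

Since the shares add up to one, Itô's formula gives $d\log Z_i=\{\tilde AX\}_i\,dt+\sigma_i\,dW_i$. Subtracting the last of these equations from the others and integrating, we get

$$
Y(t)-Y(0)=tB\bar X(t)+SW(t). \tag{2.1}
$$

As $W(t)/t\to0$ a.s., it follows that

$$
B\bar X(t)-\frac{Y(t)}{t}\to0\qquad\text{a.s.} \tag{2.2}
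$$

**3. Recurrence.** Let $P_{\mathbf x}$ denote probability when $X(0)=\mathbf x$, and let $P_\pi=\int P_{\mathbf x}\,d\pi(\mathbf x)$. The process is *recurrent* if, for each ball centered in $\operatorname{int}\Delta$, it almost surely lies in that ball at a sequence of finite random times increasing to infinity. A recurrent process is *positive recurrent* if it has an invariant probability distribution on $\operatorname{int}\Delta$, and *null recurrent* otherwise.

We need the following form of Girsanov's theorem [Karatzas and Shreve (1991), Section 3.5]. If $u$ is a bounded, continuous, adapted process in $\mathbb R^n$, then $W(1)+\int_0^1u(s)\,ds$ is a standard normal vector under a probability measure equivalent to the given one.

THEOREM 3.1 (Averaging principle).

(a) *Let $\{X(t)\}$ be positive recurrent, or merely assume that it has an invariant distribution $\pi$ on $\operatorname{int}\Delta$. Put $\hat{\mathbf y}=\int\mathbf y\,d\pi(\mathbf y)$. Then $\mathcal N=\{\hat{\mathbf y}\}$, the point $\hat{\mathbf y}$ is the only interior Nash equilibrium of $\tilde A$, and*

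$$
P_{\mathbf x}\Big\{\lim_{t\to\infty}\bar X(t)=\hat{\mathbf y}\Big\}=1\qquad\text{for every }\mathbf x\in\operatorname{int}\Delta .
$$

(b) *For any random times $T_k$ such that*

$$
T_k\nearrow\infty\quad\text{and}\quad\frac{\log X_i(T_k)}{T_k}\to0\quad\text{a.s.},\qquad i=1,\dots,n, \tag{3.1}
$$

*almost surely all accumulation points of $\bar X(T_k)$ lie in $\mathcal N$. If $\{X(t)\}$ is recurrent, in particular if it is null recurrent, then $\mathcal N\ne\varnothing$.*

PROOF. We start with (b). Condition (3.1) gives $Y(T_k)/T_k\to0$, so $B\bar X(T_k)\to0$ by (2.2). The sequence $\bar X(T_k)$ lies in the compact set $\Delta$. Hence it has accumulation points, and all of them lie in $\Delta\cap\ker B=\mathcal N$. Under recurrence, times satisfying (3.1) are provided by the visits to a ball whose closure is contained in $\operatorname{int}\Delta$.

We prove (a) in three steps. In the first two we work under $P_\pi$, so that $\{Y(t)\}$ is stationary.

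*Uniqueness.* If $\mathbf c^TB=\mathbf 0$, then by (2.1),

$$
\mathbf c^TY(t)-\mathbf c^TY(0)=\mathbf c^TSW(t).
$$

The left side is tight in $t$, since the law of $Y(t)$ does not depend on $t$. The right side is normal with variance $t\|S^T\mathbf c\|^2$. So $S^T\mathbf c=\mathbf 0$, that is, $\mathbf c=\mathbf 0$. Therefore $B$ has rank $n-1$. Its kernel is a line through the origin, and $\mathcal N$ has at most one point.

*Convergence.* Let $R_k=\|Y(k)\|$ and $\varepsilon>0$. Suppose that $R_k>\varepsilon k$ for some $k\ge m$, and consider the first such index. Either it is $m$, or it is an index $k+1>m$ with $R_k\le\varepsilon k<R_{k+1}$. Hence, by stationarity,

$$
P_\pi\{R_k>\varepsilon k\text{ for some }k\ge m\}\le P_\pi\{R_0>\varepsilon m\}+\sum_{k\ge m}P_\pi\{R_0\le\varepsilon k<R_1\}. \tag{3.2}
$$

At most $1+|R_1-R_0|/\varepsilon$ of the points $\varepsilon k$ fall in $[R_0,R_1)$. Moreover, $|R_1-R_0|\le\|B\bar X(1)+SW(1)\|$ is integrable. So the series converges, and the right side of (3.2) tends to $0$ as $m\to\infty$. Thus $Y(k)/k\to0$ a.s.

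As in (b), all accumulation points of $\bar X(k)$ lie in $\mathcal N$. Consequently $\mathcal N$ is a single point $\mathbf p$ and $\bar X(k)\to\mathbf p$ a.s. Since $X$ is bounded, $\bar X(t)\to\mathbf p$ along real $t$ as well. Finally $E_\pi\bar X(t)=\hat{\mathbf y}$, so $\mathbf p=\hat{\mathbf y}$ by bounded convergence. This point is interior because $\pi(\operatorname{int}\Delta)=1$.

*Arbitrary initial state.* By (2.1),

$$
Y(1)=Y(0)+S\Big[W(1)+\int_0^1\operatorname{diag}(\sigma_1,\dots,\sigma_n)^{-1}\tilde AX(s)\,ds\Big].
$$

By Girsanov's theorem, the law of $Y(1)$ under each $P_{\mathbf x}$ is equivalent to a nondegenerate normal law. Hence the laws of $X(1)$ for different initial states have the same null sets.

Let $h(\mathbf x)=P_{\mathbf x}\{\bar X(t)\to\hat{\mathbf y}\}$. The limit does not depend on the path up to time $1$, so $h(\mathbf x)=E_{\mathbf x}h(X(1))$ by the Markov property. We have shown that $\int h\,d\pi=1$, so $h(\mathbf z)=1$ for some $\mathbf z$. Then $h(X(1))=1$ holds $P_{\mathbf z}$-a.s., hence $P_{\mathbf x}$-a.s. for every $\mathbf x$. Therefore $h\equiv1$. □

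REMARK 3.2. Hofbauer and Imhof (2009), Theorem 2.1(a), also show that, whether or not the process is recurrent, almost surely a limit of $\bar X(t)$ can only be a Nash equilibrium of $\tilde A$. We did not need this, but it too can be read off from (2.2). If $\bar X(t)\to\mathbf y$, then

$$
\frac1t\log\frac{X_i(t)}{X_j(t)}\to\{\tilde A\mathbf y\}_i-\{\tilde A\mathbf y\}_j .
$$

If the right side is negative for some $j$, then $X_i(t)\to0$, and so $y_i=0$.

In the situation of Theorem 3.1(a), $\ker B$ is spanned by $\hat{\mathbf y}$. Hence $B$ maps the hyperplane $\{\mathbf v:v_1+\cdots+v_n=0\}$ bijectively onto $\mathbb R^{n-1}$. Let $K$ be the inverse map. The fluctuations of the time averages can now be described without any assumption on moments or mixing rates.

COROLLARY 3.3. *Under the hypothesis of Theorem 3.1(a), and for every initial state in $\operatorname{int}\Delta$, the vector $\sqrt t\,(\bar X(t)-\hat{\mathbf y})$ converges in distribution to the centered normal law with covariance matrix $KSS^TK^T$.*

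PROOF. By (2.1),

$$
\sqrt t\,(\bar X(t)-\hat{\mathbf y})=K\,\frac{Y(t)-Y(0)}{\sqrt t}-KS\,\frac{W(t)}{\sqrt t}.
$$

It is therefore enough to show that $Y(t)/\sqrt t\to0$ in $P_{\mathbf x}$-probability. For $\varepsilon>0$ and $t\ge1$, let $g_t(\mathbf z)=P_{\mathbf z}\{\|Y(t-1)\|>\varepsilon\sqrt t\}$. By stationarity, $\int g_t\,d\pi\to0$.

Let $\mu$ be the law of $X(1)$ under $P_{\mathbf x}$. Since $\pi$ is the law of $X(1)$ under $P_\pi$, the last step of the preceding proof shows that $\mu$ and $\pi$ are equivalent. As $0\le g_t\le1$, it follows that

$$
P_{\mathbf x}\{\|Y(t)\|>\varepsilon\sqrt t\}=\int g_t\,d\mu\to0 .\qquad\square
$$

REMARK 3.4. The only property of $S$ that matters is that its rank is $n-1$. In the Girsanov step one may use any integrand $MX(s)$ with $SM=B$. So the results remain true if one of the $\sigma_i$ vanishes.

**4. Related results.** For the deterministic replicator equation, suppose that an orbit stays away from the boundary and that the interior rest point is unique. The time averages then converge because the log-ratios are bounded; see Hofbauer and Sigmund (1998), Theorem 7.6.4. Inequality (3.2) allows the same argument to be carried out in the stochastic model, where the log-ratios are unbounded and are not assumed to have any moments.

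Identity (2.1), the proof of part (b), and the observation that a left null vector of $B$ produces a Brownian motion are all due to Hofbauer and Imhof (2009). They obtain a contradiction from the null recurrence of this Brownian motion, whereas we only compare its growing variance with a tight family.

The essential difference lies in the convergence statement. They quote it, together with the value of the limit, from the ergodic theorem for positive recurrent diffusions [Bhattacharya and Waymire (1990), page 623]. The classical proof of that theorem, as in Khas'minskii (1960), cuts the path into cycles between two surfaces, proves ergodicity of the embedded Markov chain, and expresses $\pi$ through the occupation times of a cycle. The last two steps of our proof replace all of this. They make no use of return times, of ergodicity, or of the uniqueness of $\pi$. In exchange, they cover only the averages of $X$ itself. This is all that the averaging principle asserts, but it does not include the averages of the products $X_iX_j$ treated in Theorem 3.3 of Hofbauer and Imhof.

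The closest later argument known to us is that of Ramirez Osorio (2026), Lemma 2 and Proposition 1, for Lotka–Volterra diffusions; compare Hening and Nguyen (2018), Lemma 2.1. It uses stationarity to show that $t^{-1}\log X_i(t)\to0$ in probability, and so identifies the mean of an invariant distribution. Almost sure convergence is obtained there from Birkhoff's theorem.

The general devices we use are not new. That a stationary sequence with integrable increments grows sublinearly is well known and is usually deduced from Birkhoff's theorem; see Tanny (1974) for a related zero–one law. Bounding a union of events by first entrances, as in (3.2), is the idea behind the extensions of the Borel–Cantelli lemma by Barndorff-Nielsen (1961) and Balakrishnan and Stepanov (2010). The passage from almost every initial state to every initial state by means of equivalent transition probabilities is standard; compare Doob (1948). Our contribution is the observation that these elementary facts, applied after the uniqueness step, prove the whole averaging principle.
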